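\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbb E}
\newcommand{\EQ}{\mathbb E^{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Br}{\mathcal D}
\newcommand{\WQ}{W^{\mathbb Q}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{The cost of illiquidity under random trading times}
\author{Claude}
\date{Autonomous unpublished manuscript}

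\begin{document}
\maketitle

\begin{abstract}
We determine the cost of illiquidity for an investor who consumes out of cash and trades only at the dates of a renewal process with small mean spacing $h$. The utility loss is computed up to $o(h)$, for general utility functions and several assets with possibly non-Markovian coefficients. The result requires a regular frictionless optimum, whose existence we prove in three classes of models. The loss is $O(h)$ if and only if the waiting times are bounded or the borrowing constraint does not bind. Otherwise its order is set by the tail of the waiting time: for Poisson dates with intensity $\lambda$ it is $\lambda^{-1}\log\lambda$. In this last case we also find, in closed form, the asymptotic cash holding and consumption profile of every nearly optimal policy.
\end{abstract}

\noindent{\bf Key words:} Illiquid market, optimal consumption, renewal process, asymptotic expansion, convex duality, precautionary cash.

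\medskip
\noindent{\bf JEL Classification:} G11

\medskip
\noindent{\bf MSC Classification (2020):} 91G10, 93E20, 60K05, 60H30.

\section{Introduction}

We study how much an investor loses when she can trade only at random times. The setting is the liquidity risk model of Pham and Tankov \cite{PT08,PT09}. Orders are executed at the arrival dates of an exogenous process, and between two dates consumption is paid from the cash set aside at the last one. Cretarola, Gozzi, Pham and Tankov \cite{CGPT} proved that the value functions of this model are $C^1$, that an optimal policy exists, and that cash between two dates solves a second-order boundary value problem. The size of the utility loss and the shape of the consumption profile were explored numerically in \cite{PT08,CGPT}.

Here we compute both when trading is frequent. We allow for several assets with random coefficients, general utility and renewal trading dates, and prices may be observed either continuously or only at these dates. For Poisson dates with intensity $\lambda$, our main result (Theorem \ref{main}) says that the loss with respect to continuous long-only trading is
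\begin{equation}\label{intro}
\frac1\lambda\,\E\int_0^\infty Y_t\Big[c^*_t\nu^0_t\Big(\log\frac{\lambda}{\nu^0_t}+\Upsilon(y_t)\Big)+\frac12X^*_tr_t|\Gamma_t|^2+\frac{\iota}{2}\,\frac{c^*_t|\theta_t|^2}{R_t}\Big]\ud t+o\Big(\frac1\lambda\Big).
\end{equation}
All processes in this formula belong to the frictionless problem. In particular $X^*$ is wealth, $c^*$ is consumption, $Y_t=e^{-\rho t}y_t$ is discounted marginal utility, and $\nu^0$ is the multiplier of the borrowing constraint. The function $\Upsilon$ is explicit. The second term is the cost of imperfect rebalancing. The third is present only under discrete observation ($\iota=1$) and is the cost of consuming on old information. The first is the cost of insuring consumption against a long wait, and it dominates as soon as the investor would like to borrow. Under power tails of index $\gamma$ its order becomes $h^{1-1/\gamma}$, where $h$ is the mean waiting time. Theorem \ref{front} describes the corresponding behaviour for Poisson dates: consumption stays at its frictionless level for a time $\lambda^{-1}\log(\lambda/\nu^0)$ and then falls along an explicit curve.

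The proof does not use the dynamic programming equation of the illiquid problem. We attach to cash a shadow price that depends on the time since the last trade. We then show that this price, which becomes large during rare long waits, decouples up to $o(h)$ from the fluctuations of order $\sqrt h$ in ordinary periods.

Expansions of the loss were known for one Black--Scholes stock and power or logarithmic utility. Rogers \cite{Rog} treats equally spaced dates. Rogers and Zane \cite{RZ} find a cost proportional to $1/\lambda$ for Poisson dates and continuous observation; by \eqref{intro}, this rate fails when the Merton proportion exceeds one. For utility from terminal wealth, where no cash is needed, Matsumoto \cite{M03,M06} obtains corrections of order $1/\lambda$, Gang and Choi \cite{GC} add small transaction costs, and Gassiat, Pham and S\^{\i}rbu \cite{GPS} prove convergence for general utility. Related models are analysed at a fixed level of liquidity in \cite{APW,GGP,GK}. To our knowledge, the cash term, the limiting profile, and the expansion for general utility or random coefficients are new.

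Several of our ingredients have precedents. The matrix $\Gamma$ appears in Ekren, Liu and Muhle-Karbe \cite{ELM} for a local mean-variance criterion, and the averaging of discretization errors is in the spirit of \cite{HM}. The pair of dual quadratic problems behind the indirect risk aversion $r$ comes from Kramkov and S\^{\i}rbu \cite{KS}. Its role under small proportional costs, and its backward equation, were derived formally by Kallsen and Muhle-Karbe \cite{KM}. Consumption based on old information is studied in \cite{GL}, and precautionary cash under random withdrawal opportunities, with exogenous spending, in \cite{AL}.

Section \ref{model} presents the model and the frictionless benchmark. Section \ref{prop} collects properties of the utility loss. The expansion is proved in Section \ref{exp}, and Section \ref{cons} deals with consumption between trades. Technical proofs are deferred to the appendix.

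\section{Formulation of the problem}\label{model}

Let $W$ be an $n$-dimensional Brownian motion with augmented filtration $\mathbb F=(\F_t)$. The market consists of cash $S^0=1$ and of $d$ stocks,
\[
\mathrm dS^i_t=S^i_t(b^i_t\ud t+\sigma^i_t\cdot\mathrm dW_t).
\]
We put $b^0=0$, $\sigma^0=0$, and $\sigma^\top\pi=\sum_{i=0}^d\pi^i\sigma^i$ for $\pi\in\R^{d+1}$. The trading dates are $\tau_0=0$ and $\tau_k=h(T_1+\dots+T_k)$. The $T_k$ are independent copies of a random variable $T>0$ with mean one, and are independent of $W$. We write
\[
G(s)=\PP(T>s),\quad H(s)=\int_0^sG,\quad \bar s=\operatorname{ess\,sup}T,\quad \varpi=H/G\ \text{ on }[0,\bar s),\quad \mu=\tfrac12\E T^2 .
\]
Poisson dates correspond to $G(s)=e^{-s}$ and $h=1/\lambda$.

\begin{definition}
A policy is a sequence $(\alpha_k,c_k)_{k\ge0}$. The vector $\alpha_k\in\R_+^{d+1}$ of amounts held after trading at $\tau_k$ is a measurable function of $T_1,\dots,T_k$ and of $W$ up to $\tau_k$. The rate $c_k(s)\ge0$ is consumed at time $\tau_k+hs$ if $s<T_{k+1}$. It is a measurable function of $s,T_1,\dots,T_k$ and of $W$ up to $\tau_k+hs$ (continuous observation, $\iota=0$) or up to $\tau_k$ (discrete observation, $\iota=1$). The policy is admissible for the initial capital $x>0$ if
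\[
\sum_i\alpha_0^i=x,\qquad \sum_i\alpha^i_{k+1}=\sum_i\alpha^i_k\frac{S^i_{\tau_{k+1}}}{S^i_{\tau_k}}-h\int_0^{T_{k+1}}c_k,\qquad \Delta_k:=\alpha^0_k-h\int_0^{\bar s}c_k\ge0 .
\]
\end{definition}

Since $T_{k+1}$ is independent of $(\alpha_k,c_k)$, the last condition says exactly that cash stays nonnegative almost surely. Let $c_t$ be the resulting consumption process and $X_t$ the wealth. The value function is
\[
v_h(x)=\sup J(c),\qquad J(c)=\E\int_0^\infty e^{-\rho t}U(c_t)\ud t ,
\]
where the supremum is over admissible policies and $U(0)=U(0^+)\ge-\infty$. We denote by $v(x)$ the value under continuous trading and observation, still with nonnegative holdings of all assets.

\begin{ass}\label{A1}
\begin{itemize}
\item[]
\item[a)] $b$ and $\sigma$ are bounded and $\mathbb F$-progressive, and $(\sigma^i\cdot\sigma^j)_{1\le i,j\le d}$ is uniformly positive definite.
\item[b)] $U\in C^2(0,\infty)$, $U'>0$, and $R(c)=-cU''(c)/U'(c)$ satisfies $R_1<\inf R\le\sup R<R_2$ for some $R_1\in(0,1)$ and $R_2\ge4$.
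\item[c)] $\rho>(1-R_1)\bar b$, where $\bar b\ge0$ is an upper bound of the $b^i$.
\item[d)] $\E T^p<\infty$ for some $p>2R_2$.
\end{itemize}
\end{ass}

We have not tried to optimize the exponent in d).

\begin{remark}\label{same}
For $d=1$, constant coefficients, Poisson dates and $\iota=1$, this is the Black--Scholes case of \cite{PT08,CGPT}, where solvency forces nonnegative holdings. There the investor sees only the prices $S_{\tau_k}$, but the value is the same. Indeed, condition the numbers of shares and the consumption on $(T_k,S_{\tau_k})_{k\ge1}$. This preserves the linear constraints, gives an adapted policy because increments are independent, and does not decrease $J$.
\end{remark}

We turn to the frictionless problem. Part a) of the next assumption is the usual first-order condition under portfolio constraints \cite{CK}. It implies optimality by Lemma \ref{loss} below.

\begin{ass}\label{A2}
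There are bounded $\mathbb F$-progressive processes $\pi$, valued in the unit simplex of $\R^{d+1}$, $\kappa>0$, bounded away from zero, $\theta\in\R^n$ and $\nu\in\R_+^{d+1}$ with the following properties. Let
\[
\frac{\mathrm dX^*}{X^*}=(b\cdot\pi-\kappa)\ud t+\sigma^\top\pi\cdot\mathrm dW,\quad X^*_0=x,\qquad c^*=\kappa X^*,\quad y_t=U'(c^*_t),\quad Y_t=e^{-\rho t}y_t .
\]
\begin{itemize}
\item[a)] $\mathrm dY=-Y(\nu^0\ud t+\theta\cdot\mathrm dW)$, and for all $i$ we have $\nu^i=\nu^0+\sigma^i\cdot\theta-b^i$ and $\nu^i\pi^i=0$.
\item[b)] $F=(\sigma,\theta,\nu,\pi)$ is continuous and $\E[|F_{t+s}-F_t|^q\,|\,\F_t]\le C_qs^{q/2}$ for $s\le1$ and all $q\ge1$. Each $\pi^i$ is a semimartingale with martingale part $\int\Xi^i\cdot\mathrm dW$, where $\Xi^i$ is bounded.
\end{itemize}
\end{ass}

Set
\[
R_t=R(c^*_t),\qquad D_t=e^{-\int_0^t\kappa},\qquad \bs^i=\sigma^i-\sigma^\top\pi,\qquad \Gamma=\sum_{i=0}^d\bs^i(\pi^i\bs^i-\Xi^i)^\top .
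\]
The matrix $\Gamma$ measures how fast a buy-and-hold portfolio moves away from $\pi$. Matrices carry the Frobenius norm. By a), $YX^*/(xY_0D)$ is the stochastic exponential of $\int(\sigma^\top\pi-\theta)\cdot\mathrm dW$. On each bounded time interval it is the density of a probability $\Q$, with Brownian motion $\WQ=W-\int(\sigma^\top\pi-\theta)\ud t$. Expectations under $\Q$ over $[0,\infty)$ are understood as limits over bounded intervals. Let $\Pi_t$ be the orthogonal projection onto the span of $\{\bs^i_t:\pi^i_t>0\}$. The next lemma defines the indirect relative risk aversion $r$.

\begin{lemma}\label{ric}
There is a unique $\mathbb F$-progressive pair $(r,\varphi)$, with $R_1\le r\le R_2$ and $\E\int_0^L|\varphi|^2\ud t<\infty$ for all $L$, such that
\begin{equation}\label{riccati}
\mathrm dr=r\big[\kappa(r/R-1)+|\Pi\varphi|^2\big]\ud t+r\,\varphi\cdot\mathrm d\WQ .
\end{equation}
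Moreover $\int\varphi\cdot\mathrm d\WQ$ is a BMO martingale on bounded intervals.
\end{lemma}

\begin{ass}\label{A3}
For every $i$, $(\varphi-\Pi\varphi)\cdot\bs^i=0$ almost everywhere on $\{\nu^i=0\}$.
\end{ass}

This condition is automatic under strict complementarity, that is, if $\nu^i+\pi^i>0$ almost everywhere. It is also automatic for power and logarithmic utility, since then $r=R$ and $\varphi=0$. Assumptions \ref{A2} and \ref{A3} involve the frictionless problem only. We verify them in the following models.

\begin{proposition}\label{ex}
Under Assumption \ref{A1}, Assumptions \ref{A2} and \ref{A3} hold in each of these cases.
\begin{itemize}
\item[(i)] $U$ is arbitrary, $b$ and $\sigma$ are constant, and some $b^i$ is positive. In this case $r_t=-X^*_tv''(X^*_t)/v'(X^*_t)$.
\item[(ii)] $U=\log$, and $b,\sigma$ are It\^o processes with bounded coefficients.
\item[(iii)] $U$ is a power utility and $b,\sigma$ are functions of a uniformly elliptic diffusion driven by $W$. These functions and the coefficients of the diffusion are bounded, with bounded derivatives of all orders.
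\end{itemize}
\end{proposition}

Lemma \ref{ric} and Proposition \ref{ex} are proved in the appendix.

\section{Some properties of the utility loss}\label{prop}

From now on Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold and $h$ is small. In the proofs we multiply $U$ by a constant so that $xY_0=1$. Constants $C$ do not depend on $h$, $k$ or the policy.

We write $\tau=\tau(t)$ for the last trading date not after $t$, $A_t=(t-\tau)/h$ for the rescaled time since that date, and $N_t=\#\{k\ge0:\tau_k\le t\}$. Stochastic calculus is done in the filtration $\F_t\vee\sigma(T_k,k\ge1)$, in which all dates are known at time zero. A subscript on $\E$ denotes conditioning in this filtration. Under $\Q$ the $T_k$ keep their law and remain independent of the market, and the estimates of Assumption \ref{A2}\,b) remain true.

If a nonnegative process equals $F_k(A_t)$ on $[\tau_k,\tau_{k+1})$, where $F_k$ depends only on $W$ and $T_1,\dots,T_k$, then by independence
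\begin{equation}\label{period}
\E\int_0^\infty F_t\ud t=h\sum_{k\ge0}\E\int_0^{\bar s}G(s)F_k(s)\ud s .
\end{equation}

\subsection{A representation of the loss}

Let $\Br(c,c')=U(c')-U(c)+U'(c')(c-c')$ and $\omega(u)=\min(|u-1|,|u-1|^2)$. The bounds on $R$ give
\begin{equation}\label{breg}
C^{-1}\omega(u)\le\frac{\Br(uc,c)}{cU'(c)}\le C(u-1)^2(1+1/u)^{R_2+1}.
\end{equation}
Given a policy, let $a^i_t$ be the amount held in asset $i$ divided by $X^*_t$, and put
\[
Z=\sum_ia^i=\frac X{X^*},\qquad z=Z-1,\qquad u=\frac c{c^*},\qquad \xi=\sum_ia^i\bs^i,\qquad \Lambda=J(c^*)-J(c).
\]

\begin{lemma}\label{loss}
$J(c^*)$ is finite. For every admissible policy, illiquid or frictionless,
\begin{gather}
\mathrm d(Dz)=D\big[\xi\cdot\mathrm d\WQ-\nu\cdot a\ud t-\kappa(u-1)\ud t\big],\label{dyn}\\
\Lambda=\E\int_0^\infty e^{-\rho t}\Br(c_t,c^*_t)\ud t+\EQ\int_0^\infty D\,\nu\cdot a\ud t+\lim_{L\to\infty}\EQ[D_LZ_L].\label{id}
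\end{gather}
In particular $v(x)=J(c^*)$. All moments of $\sup_{t\le L}Z_t$ are bounded uniformly over policies.
\end{lemma}

\begin{proof}
By It\^o's formula, $S^i/X^*$ has relative differential $(\kappa-\nu^i)\ud t+\bs^i\cdot\mathrm d\WQ$. This gives \eqref{dyn}, and also the moment bounds since $|\xi|\le CZ$. Hence
\[
\EQ[D_LZ_L]+\EQ\int_0^LD(\nu\cdot a+\kappa u)\ud t=1=\EQ\int_0^\infty D\kappa\ud t .
\]
As $U(c^*)-U(c)=\Br(c,c^*)-y(c-c^*)$, we obtain \eqref{id} once $J(c^*)$ is known to be finite. We have $U(c^*)\le C(1+(X^*)^{1-R_1})$ and $\E X^*_t\le xe^{\bar bt}$, so Assumption \ref{A1}\,c) controls the positive part. For the negative part, let $\rho_0=\rho/R_2$. The all-cash plan $c^0_t=x\rho_0e^{-\rho_0t}$ has finite utility, and $U(c^*)\ge U(c^0)-yc^0$.
\end{proof}

\subsection{The shadow price of cash}

Let $I=(U')^{-1}$ and $\tilde U(y)=\sup_c[U(c)-cy]$. For $y>0$, $\eta>-1$ and $\eps\ge0$ define
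\begin{gather*}
\Phi(y,\eta)=\tilde U(y)-\tilde U(y(1+\eta))=y\int_0^\eta I(y(1+w))\ud w,\qquad \hat c(y,\eps,s)=I\big(y(1+\eps\varpi(s))\big),\\
\psi(y,\eps)=\int_0^{\bar s}G(s)\Phi(y,\eps\varpi(s))\ud s,\qquad \Psi(h)=\E\int_0^\infty e^{-\rho t}\psi(y_t,h\nu^0_t)\ud t .
\end{gather*}
The quantity $\Psi(h)$ will turn out to be the cost of the cash reserve. Directly from the definitions,
\begin{equation}\label{fenchel}
\Br(c,I(y))+y\eta c=\Phi(y,\eta)+\Br\big(c,I(y(1+\eta))\big).
\end{equation}

Put $\vartheta=1/R_2\le1/4$. The derivative of $\log I$ with respect to $\log y$ lies in $[-1/R_1,-\vartheta]$. Hence, for $\eta,\eps>0$, the functions $\log\Phi$, $\log\psi$ and $\log\hat c$ are uniformly Lipschitz in $\log y$, and
\begin{equation}\label{Phi}
C^{-1}(\eta\wedge1)\le\frac{\Phi(y,\eta)}{yI(y)}\le C\min(\eta,\eta^{1-\vartheta}).
\end{equation}
On $\R_+$, the functions $\Phi(y,\cdot)$ and $\psi(y,\cdot)$ are increasing and concave and vanish at zero, so they are subadditive. Assumption \ref{A1}\,d) gives $\int(1+s)G^\vartheta\ud s<\infty$. Since $H\le1$ and $\inf(G+H)>0$, it follows that, for $0<\eps\le1$,
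\begin{equation}\label{psi}
\psi(y,\eps)\le CyI(y)\,\eps^{3/4},\qquad \int_0^{\bar s}\hat c(y,\eps,s)\ud s\le CI(y)\,\eps^{-1/4}.
\end{equation}
In particular $\Psi(h)=O(h^{3/4})$.

\begin{lemma}\label{sum}
We have $h\sum_k\E[Y_{\tau_k}X^*_{\tau_k}]\le C$ and $h\sum_k\E[e^{-\rho\tau_k}\psi(y_{\tau_k},h\nu^0_{\tau_k})]=\Psi(h)+o(h)$.
\end{lemma}

\begin{proof}
Wald's identity and Lorden's inequality \cite{Lor} give $t\le h\E N_t\le t+h\E T^2$. So for deterministic $f\ge0$ we have $h\sum_k\E f(\tau_k)=\int_0^\infty f(t_h)\ud t$, where $t\mapsto t_h$ is the generalized inverse of $h\E N$ and $0\le t-t_h\le h\E T^2$. The first claim follows from $\E[Y_tX^*_t]=\EQ D_t\le e^{-t/C}$. For the second, take $f(t)=\E[e^{-\rho t}\psi(y_t,h\nu^0_t)]$. Subadditivity, the Lipschitz property, \eqref{psi} and Assumption \ref{A2} give $|f(t+s)-f(t)|\le Ce^{-t/C}h^{3/4}s^{3/8}$ for $s\le1$. The error is therefore $O(h^{9/8})$.
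\end{proof}

We define the shadow price of cash by $\ell_t=\ell_k(A_t)$ on $[\tau_k,\tau_{k+1})$, where
\begin{equation}\label{ell}
\ell_k(s)=\frac{h}{G(s)Y_{\tau_k+hs}}\int_0^sG(s')(Y\nu^0)_{\tau_k+hs'}\ud s' .
\end{equation}
A unit reserved for age $s$ must be held in cash from the last trade on, but is used only with probability $G(s)$.

\begin{lemma}\label{cash}
For every admissible policy,
\[
\EQ\int_0^\infty D\nu^0a^0\ud t=\E\int_0^\infty Y\ell c\ud t+\mathcal R_0,\qquad \mathcal R_0=h\sum_k\E\Big[\Delta_k\int_0^{\bar s}G(s)(Y\nu^0)_{\tau_k+hs}\ud s\Big]\ge0 .
\]
Moreover $\E\int_0^\infty e^{-\rho t}\Phi(y_t,\ell_t)\ud t\ge\Psi(h)-o(h)$.
\end{lemma}

\begin{proof}
The cash held at age $s$ is $\Delta_k+h\int_s^{\bar s}c_k$. The identity follows from \eqref{period} and Fubini's theorem.

Let $\tau=\tau_k$, $t=\tau+hs$ with $hs\le1$, and $\eta=h\nu^0_\tau\varpi(s)$. As $\int G=1$, the conditional $L^2$ norm of $\ell_k(s)-\eta$ is at most $C\sqrt{hs}\,h/G(s)$. By subadditivity, the Lipschitz property and \eqref{Phi},
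\[
G(s)\,\E_\tau\big|e^{-\rho hs}\Phi(y_t,\ell_k(s))-\Phi(y_\tau,\eta)\big|\le Cy_\tau c^*_\tau\,h^{9/8}s^{3/8}G(s)^\vartheta .
\]
The ages $s>1/h$ contribute at most $Cy_\tau c^*_\tau h^{7/4}\int sG^\vartheta\ud s$ to $\psi(y_\tau,h\nu^0_\tau)$. Since $\Phi(y,\ell)\ge0$, we conclude by \eqref{period} and Lemma \ref{sum}.
\end{proof}

\subsection{Averaging over the trading dates}

Let $B_t=(\WQ_t-\WQ_\tau)/\sqrt h$ and $B^K=B\one_{\{A\le K,\,|B|\le K\}}$ for $K\le\infty$. Convergence \emph{in measure} refers to $\mathrm dt\otimes\mathrm d\Q$ on $[0,L]\times\Omega$, for every $L$. We write $F=O_8(h^q)$ if $\EQ\int_0^L|h^{-q}F_t|^8\ud t\le C(1+L)^C$ for all $L$. We write $F=o_8(h^q)$ if in addition $h^{-q}F\to0$ in measure, and hence in $L^4([0,L]\times\Omega)$. The three lemmas of this subsection are proved in the appendix.

\begin{lemma}\label{avg}
\begin{itemize}
\item[]
\item[(i)] $\sqrt A$ and $B$ are $O_8(1)$.
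\item[(ii)] There are constants $\mu_K\uparrow\mu_\infty=\mu$ such that, for every measurable process $F$ not depending on $h$ with $\int_0^LF^2\ud t<\infty$ a.s.,
\[
\int_0^LFB^K\ud t\to0,\qquad \int_0^LF\big(B^K(B^K)^\top-\mu_K\mathrm{Id}\big)\ud t\to0\qquad\text{in probability.}
\]
The first limit persists if $F$ is multiplied by a family of processes that is tight in $C[0,L]$.
\item[(iii)] Let $\hat S^i_t=S^i_tX^*_\tau/(S^i_\tau X^*_t)$. On $\{hA\le1\}$, the variables $(\hat S^i_t)^{\pm1}$ and $(c^*_t/c^*_\tau)^{\pm1}$ have bounded $\EQ_\tau$-moments of all orders, $\hat S^i-1=O_8(\sqrt h)$, and
\begin{equation}\label{incr}
\begin{split}
\pi^i_\tau\hat S^i_t&=\pi^i_t+\sqrt h\,(\pi^i_t\bs^i_t-\Xi^i_t)\cdot B_t+o_8(\sqrt h),\\
c^*_\tau/c^*_t&=1-\sqrt h\,\theta_t\cdot B_t/R_t+o_8(\sqrt h).
\end{split}
\end{equation}
\end{itemize}
\end{lemma}

We call $f=(f_1,f_2,f_3)$ a \emph{triple} if it is a bounded $\mathbb F$-progressive process in $\R^n\times\R\times\R_+$ and $f_1,f_2$ vanish after a deterministic time. We then set
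\begin{equation}\label{Pf}
\mathrm dw=w(f_1\cdot\mathrm d\WQ+f_2\ud t),\quad w_0=1,\qquad P^f_s=\EQ_s\int_s^\infty\frac{D_tw_t^2}{D_sw_s^2}\,\kappa_tf_{3,t}\ud t .
\end{equation}

\begin{lemma}\label{lin}
Let $f$ be a triple and $K\le\infty$. Let $\Theta\in\R^{n\times n}$ and $\chi\in\R^n$ be bounded and $\mathbb F$-progressive. Suppose that adapted processes $\hat z=\hat z^h$ satisfy $\EQ\hat z_t^2\le C(1+t)^C$ and that
\[
\hat z_t-\int_0^t(\Theta B^K+f_1\hat z)\cdot\mathrm d\WQ-\int_0^tf_2\hat z\ud s\longrightarrow0\quad\text{in }L^2([0,L]\times\Omega)\text{ for all }L .
\]
Then
\[
\EQ\int_0^\infty D\kappa f_3(\hat z+\chi\cdot B^K)^2\ud t\longrightarrow\mu_K\,\EQ\int_0^\infty D\big(P^f|\Theta|^2+\kappa f_3|\chi|^2\big)\ud t .
\]
\end{lemma}

The last lemma shows that $r$ is approached by portfolio corrections that respect the constraints, and $1/r$ by dual corrections that respect the multipliers.

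\begin{lemma}\label{approx}
Let $\delta>0$.
\begin{itemize}
\item[(i)] There are continuous $\mathbb F$-adapted processes $\beta\in\R^{d+1}$ and $g\in[R_1/R_2,R_2/R_1]$, equal to $0$ and $1$ after a deterministic time, with $\sum_i\beta^i=0$ and $|\beta^i|\le C\pi^i$, such that $f=(\sigma^\top\beta,\kappa(1-g),Rg^2)$ satisfies $\EQ\int_0^\infty D|P^f-r|\ud t\le\delta$.
\item[(ii)] There is a triple $f=(f_1,0,1/R)$ with $|f_1\cdot\bs^i|\le C\nu^i$ for all $i$ and $\EQ\int_0^\infty D|P^f-1/r|\ud t\le\delta$.
\end{itemize}
Here $C$ may depend on $\delta$.
\end{lemma}

\section{Expansion of the value function}\label{exp}

We prove matching bounds on the loss in terms of $\Psi(h)$ and of the constant
\begin{equation}\label{const}
\mathcal C=\frac{\E T^2}4\,\E\int_0^\infty Y_t\Big(X^*_tr_t|\Gamma_t|^2+\iota\,\frac{c^*_t|\theta_t|^2}{R_t}\Big)\ud t .
\end{equation}
With our normalization, $\mathcal C=\frac\mu2\EQ\int_0^\infty D(r|\Gamma|^2+\iota\kappa|\theta|^2/R)\ud t$.

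\subsection{The upper bound}

\begin{proposition}\label{upper}
$v(x)-v_h(x)\le\Psi(h)+\mathcal Ch+o(h)$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and take $\beta,g,f$ from Lemma \ref{approx}\,(i).

\emph{Step 1: the policy.} At a date $\tau=\tau_k$ with $|z_\tau|\le h^{1/3}$, put $\eps=h\nu^0_\tau+h^{3/2}$ and $\hat c_k=\hat c(y_\tau,\eps,\cdot)$. Let $[\,\cdot\,]_h$ denote truncation to $[-h^{1/3},h^{1/3}]$. Until the next date the investor consumes
\[
c_t=\hat c(U'(c'_t),\eps,A_t),\qquad\text{where}\quad c'_t=c^*_\tau(1+g_\tau z_\tau)\big(1+(1-\iota)[c^*_t/c^*_\tau-1]_h\big).
\]
For some constant $C_0$ we have $|c_t/\hat c_k(A_t)-1|\le C_0h^{1/3}$. She sets aside the cash reserve
\[
m_k=(1+C_0h^{1/3})\,h\int_0^{\bar s}\hat c_k+h^2X^*_\tau ,
\]
which is at most $Ch^{5/8}X^*_\tau$ by \eqref{psi}. She invests $X_\tau-m_k$ with the weights $\pi_\tau+z_\tau\beta_\tau$, which lie in the simplex for small $h$.

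This rule is abandoned at the first time $\varsigma$ at which one of two events occurs.
\begin{itemize}
\item[(a)] $hA_t=1$. She then keeps her holdings and lives on the spare cash $m=h^2X^*_\tau$.
\item[(b)] $t$ is a trading date and $|z_t|>h^{1/3}$. She then sells all stocks and lives on $m=X_\varsigma$.
\end{itemize}
In both cases $c_t=m\rho_0e^{-\rho_0(t-\varsigma)}$ for $t\ge\varsigma$. The policy is admissible for the given $\iota$.

\emph{Step 2: the wealth.} In this step all expansions are on $\{t<\varsigma\}$. Since $|z_\tau|\le h^{1/3}$, Lemma \ref{avg}\,(iii) gives
\begin{align*}
a^i_t&=(Z_\tau\pi^i_\tau+z_\tau\beta^i_\tau)\hat S^i_t+O_8(h^{5/8})\\
&=\pi^i_t+\sqrt h\,(\pi^i_t\bs^i_t-\Xi^i_t)\cdot B_t+z_\tau(\pi^i_t+\beta^i_\tau)+o_8(\sqrt h).
\end{align*}
Let $u'=c'/c^*$. Using $\sum\pi^i\bs^i=\sum\Xi^i=0$, $\sum\beta^i=0$ and \eqref{incr}, we get $z_t=z_\tau+o_8(\sqrt h)$ and
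\begin{equation}\label{xiu}
\begin{split}
\xi_t&=\sqrt h\,\Gamma_tB_t+z_t\,\sigma_t^\top\beta_\tau+o_8(\sqrt h),\\
u'_t-1&=g_\tau z_t-\iota\sqrt h\,\theta_t\cdot B_t/R_t+o_8(\sqrt h).
\end{split}
\end{equation}
Complementarity gives
\begin{equation}\label{compl}
\nu^i_t\pi^i_\tau\le|\nu^i_t-\nu^i_\tau|\,|\pi^i_t-\pi^i_\tau|\,\one_{\{\nu^i_\tau=0<\nu^i_t\}},
\end{equation}
and the indicator tends to zero in measure because $\nu$ is continuous. In particular $\nu\cdot a=o_8(\sqrt h)$.

Next, $0\le u'-u\le Cu'\,(h\varpi(A)\wedge1)$. Let $V_t=\int_0^{t\wedge\varsigma}\kappa(u'-u)\ud s$ and $V^k=\int_0^{T_k}(h\varpi\wedge1)\ud s$. Conditioning on the dates, we find $\|V_t\|_8\le Ch\|\sum_{k=1}^{N_t}V^k\|_8$. The $V^k$ are independent and identically distributed, $\E V^1\le h^{1-\vartheta}\int G^\vartheta$, and $\|V^1\|_8\to0$ by dominated convergence. Since $N_t$ is a stopping time for $(T_k)$, the moment inequality for stopped random walks \cite[Theorem 1.5.1]{Gut} gives
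\[
\Big\|\sum_{k=1}^{N_t}(V^k-\E V^k)\Big\|_8\le C\|V^1\|_8\|N_t\|_4^{1/2}.
\]
As $\|N_t\|_8\le C(1+t)/h$, we obtain $\|V_t\|_8\le(1+t)\,o(\sqrt h)$.

By \eqref{dyn} and \eqref{xiu}, before $\varsigma$,
\begin{align*}
\mathrm dz={}&\big(\sqrt h\,\Gamma B+z\sigma^\top\beta_\tau+o_8(\sqrt h)\big)\cdot\mathrm d\WQ\\
&+\big(\kappa(1-g_\tau)z+\iota\sqrt h\,\kappa\,\theta\cdot B/R+o_8(\sqrt h)\big)\ud t+\mathrm dV .
\end{align*}
The coefficients of $z$ are bounded and vanish after a deterministic time. The Burkholder--Davis--Gundy, Gronwall and Markov inequalities give
\begin{equation}\label{z8}
\Big\|\sup_{s\le t\wedge\varsigma}|z_s|\Big\|_8\le C(1+t)^C\sqrt h,\qquad \Q(\varsigma\le t,\text{ case (b)})\le C(1+t)^Ch^{4/3}.
\end{equation}
Also $\Q(\varsigma\le t,\text{ case (a)})\le G(1/h)\,\E N_t\to0$. By Lemma \ref{avg}\,(ii) and the continuity of $\beta$ and $g$, the process $\hat z_t=z_{t\wedge\varsigma}/\sqrt h$ satisfies the hypothesis of Lemma \ref{lin} with $\Theta=\Gamma$ and $K=\infty$.

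\emph{Step 3: the loss before $\varsigma$.} Stopping \eqref{dyn} at $\varsigma$, we find
\begin{equation}\label{split}
\begin{split}
\Lambda={}&\E\int_0^\varsigma\big(e^{-\rho t}\Br(c,c^*)+YX^*\nu\cdot a\big)\ud t\\
&+\EQ[D_\varsigma z_\varsigma;\varsigma<\infty]+\E\int_\varsigma^\infty e^{-\rho t}\big(U(c^*)-U(c)\big)\ud t .
\end{split}
\end{equation}
We use the decomposition
\begin{equation}\label{three}
\Br(c,c^*)=\Br(c',c^*)+(y-U'(c'))(c-c')+\Br(c,c').
\end{equation}

For the first term, $h^{-1}\big[\Br(c',c^*)/(yc^*)-\frac12R(u'-1)^2\big]$ tends to zero in measure by Taylor's formula. By \eqref{breg}, \eqref{xiu} and \eqref{z8}, its norm in $L^2([0,L]\times\Omega)$ is at most $C(1+L)^C$. Lemma \ref{lin}, with $\chi=-\iota\theta/(gR)$, yields
\[
\E\int_0^\varsigma e^{-\rho t}\Br(c',c^*)\ud t=\frac{h\mu}2\EQ\int_0^\infty D\Big(P^f|\Gamma|^2+\iota\kappa\frac{|\theta|^2}R\Big)\ud t+o(h)\le(\mathcal C+C_1\delta)h+o(h),
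\]
where $C_1$ does not depend on $\delta$.

The second term of \eqref{three}, divided by $yc^*$, has $\EQ_\tau$-mean at most $C(h^{1/3}+\sqrt{hA})(h\varpi(A)\wedge1)$ in absolute value. Its contribution is at most $Ch^{1/3+3/4}\int(1+\sqrt s)G^\vartheta\ud s=o(h)$.

The holdings other than the reserve contribute at most $C(\nu_t\cdot\pi_\tau)\max_i\hat S^i_t$ to $\nu\cdot a$. By \eqref{compl}, this quantity divided by $h$ tends to zero in measure, with $L^2([0,L]\times\Omega)$ norm at most $C(1+L)$. Its contribution is $o(h)$.

There remain $\Br(c,c')$ and the reserve, which we treat together. Consider a period with $\tau=\tau_k<\varsigma$, an age $s\le1/h$, and put $\eta=\eps\varpi(s)$. By \eqref{fenchel}, $\Br(c,c')=\Phi(U'(c'),\eta)-U'(c')\eta c$. Since $y_\tau\eta\hat c_k(s)\le\Phi(y_\tau,\eta)$, this gives
\begin{equation}\label{b1}
\Br(c,c')\le(1+Ch^{1/3})\Phi(y_\tau,\eta)-y_\tau\eta\,\hat c_k(s).
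\end{equation}
What is left of the reserve is at most
\[
h\int_s^{\bar s}\hat c_k+2C_0h^{4/3}\int_0^{\bar s}\hat c_k+h^2X^*_\tau\le Ch^{5/8}X^*_\tau .
\]
Moreover $\E_\tau[(Y\nu^0)_{\tau+hs}]\le Y_\tau(\nu^0_\tau+C\sqrt{hs})$ and $h\nu^0_\tau\le\eps$. By \eqref{psi}, the expected rate of cost of the reserve is at most
\begin{equation}\label{b2}
Y_\tau\Big(\eps\int_s^{\bar s}\hat c_k+Ch^{13/12}(1+\sqrt s)X^*_\tau\Big).
\end{equation}
Both bounds are nonnegative, so we may integrate them against $G$ over all ages. The negative term in \eqref{b1}, discounted by $e^{-\rho\tau}$, gives $-Y_\tau\eps\int H\hat c_k$. The first term in \eqref{b2} gives $Y_\tau\eps\int H\hat c_k$, and the two cancel. By \eqref{period} the total is at most
\[
h\sum_k\E\big[e^{-\rho\tau_k}\psi(y_{\tau_k},h\nu^0_{\tau_k}+h^{3/2})+Ch^{13/12}Y_{\tau_k}X^*_{\tau_k}\big]=\Psi(h)+o(h),
\]
where we used subadditivity, \eqref{psi} and Lemma \ref{sum}.

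\emph{Step 4: the loss after $\varsigma$.} For $X,w>0$ we have
\[
-Cw^{1-R_2}\le\frac{U(wX)-U(X)}{XU'(X)}\le Cw^{1-R_1}.
\]
We apply this with $X=X^*_\varsigma$, and use $\E_\varsigma X^*_{\varsigma+s}\le X^*_\varsigma e^{\bar bs}$, Assumption \ref{A1}\,c) and $\rho_0(R_2-1)<\rho$. The second line of \eqref{split} is then at most
\[
C\,\EQ\big[D_\varsigma\big(1+Z_\varsigma+(m/X^*_\varsigma)^{1-R_2}\big);\varsigma<\infty\big].
\]
Case (a) contributes at most $Ch^{2-2R_2}G(1/h)\sum_k\EQ D_{\tau_k}\le Ch^{p+1-2R_2}=o(h)$.

In case (b), $m/X^*_\varsigma=Z_\varsigma$ lies between $\frac12\min_i\hat S^i_{\varsigma-}$ and $2\max_i\hat S^i_{\varsigma-}$, and the last period has length at most one. Hence all moments of $Z_\varsigma^{\pm1}\one_{\{\varsigma\le L\}}$ grow at most linearly in $L$. By \eqref{z8} and H\"older's inequality, case (b) contributes at most $C\sum_{L\in\mathbb N}e^{-L/C}(1+L)^Ch^{7/6}=o(h)$.

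Altogether $\Lambda\le\Psi(h)+(\mathcal C+C_1\delta)h+o(h)$, and $\delta$ is arbitrary.
\end{proof}

\subsection{The lower bound}

We keep track of the remainder, which is needed in Section \ref{cons}.

\begin{proposition}\label{lower}
Consider admissible policies, indexed by $h$, with $\Lambda=O(h^{3/4})$, and let $\delta>0$. For small $h$ there is a process $\zeta$ with $|\zeta|\le2h^{1/3}$, whose restriction to each period has the form required in \eqref{period}, such that
\[
\Lambda\ge\Psi(h)+(\mathcal C-\delta)h+\mathcal R_0+\mathcal R_1,
\]
where $\mathcal R_1=\E\int_0^\infty e^{-\rho t}\Br(c_t,\tilde c_t)\ud t\ge0$ and $\tilde c=I(y(1+\ell+\zeta))$.
\end{proposition}

\begin{proof}
\emph{Step 1: the policies converge.} By \eqref{breg} and \eqref{id}, $\EQ\int_0^\infty D|u-1|\ud t\to0$. By \eqref{dyn}, the martingale $M=\int D\xi\cdot\mathrm d\WQ$ satisfies
\[
\sup_L\EQ|M_L|=\lim_L\EQ|M_L|\le\Lambda+\EQ\int_0^\infty D\kappa|u-1|\ud t\to0 .
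\]
So $M$ and its quadratic variation tend to zero in probability, locally uniformly in time. It follows that $z\to0$ and $\xi\to0$ in measure. Since $\xi=\sum_{i\ge1}(a^i-Z\pi^i)\sigma^i$, ellipticity gives $a-\pi\to0$ in measure. Now
\begin{equation}\label{hold}
a^i_t=a^i_\tau\hat S^i_t-\one_{\{i=0\}}j_t,\qquad j_t=\frac1{X^*_t}\int_\tau^tc_s\ud s .
\end{equation}
For finite $K$ and $L$, Fubini's theorem gives $\EQ\int_0^Lj\one_{\{A\le K\}}\ud t\le CKh\,\EQ\int_0^Lu\ud t=O(h)$. Hence $a_\tau-\pi_\tau\to0$ in measure, and also in $L^1([0,L]\times\Omega)$ by the moment bounds of Lemma \ref{loss}.

\emph{Step 2: the dual process.} Take $f$ as in Lemma \ref{approx}\,(ii), finite $K$ and $L$, and a bounded continuous $\mathbb F$-adapted matrix process $\Theta$, with $f_1$ and $\Theta$ vanishing after $L$. Let $\hat z$ solve
\[
\mathrm d\hat z=(-\Theta_\tau B^K+f_1\hat z)\cdot\mathrm d\WQ,\qquad\hat z_0=0,
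\]
stopped at the first time $\varsigma$ at which $\sqrt h|\hat z|=h^{1/3}$. It is constant after $L+1$, and all moments of $\sup|\hat z|$ are bounded. Therefore $\Q(\varsigma\le L+1)=O(h^q)$ for every $q$. Put
\[
\zeta=\sqrt h\,\big(\hat z+\iota\,\theta_\tau\cdot B^K\one_{\{t\le L\}}\big).
\]
By \eqref{id}, Lemma \ref{cash}, and \eqref{fenchel} with $\eta=\ell+\zeta$,
\[
\Lambda\ge\mathcal R_0+\mathcal R_1+\E\int_0^\infty e^{-\rho t}\big(\Phi(y,\ell+\zeta)-y\zeta c\big)\ud t .
\]
The two perturbations $\ell$ and $\zeta$ decouple. Indeed, by \eqref{Phi},
\begin{align*}
|\Phi(y,\ell+\zeta)-\Phi(y,\ell)-\Phi(y,\zeta)|&=y\Big|\int_0^\zeta\big(I(y(1+\ell+w))-I(y(1+w))\big)\ud w\Big|\\
&\le CyI(y)|\zeta|(\ell\wedge1)\le Ch^{1/3}\Phi(y,\ell).
\end{align*}
Since $h^{1/3}\Psi(h)=o(h)$, Lemma \ref{cash} gives
\begin{equation}\label{low}
\Lambda\ge\mathcal R_0+\mathcal R_1+\Psi(h)+\EQ\int_0^\infty D\kappa\Big(\frac{\Phi(y,\zeta)}{yc^*}-\zeta\Big)\ud t-\EQ\int_0^\infty D\kappa\,\zeta(u-1)\ud t-o(h).
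\end{equation}
The bracket is bounded by $C\zeta^2$ in absolute value and is equivalent to $-\zeta^2/(2R)$ as $\zeta\to0$. By Lemma \ref{lin}, the first integral in \eqref{low} equals
\begin{equation}\label{quad}
-\frac{h\mu_K}2\,\EQ\int_0^LD\big(P^f|\Theta|^2+\iota\kappa|\theta|^2/R\big)\ud t+o(h).
\end{equation}

\emph{Step 3: the rebalancing term.} Apply It\^o's formula to $\sqrt h\,\hat zDz$, using \eqref{dyn}, and let the horizon tend to infinity. We have $\sqrt h|\hat z|\le h^{1/3}$ and $|f_1\cdot\xi|\le C\nu\cdot a$. By \eqref{id}, the boundary term and the terms containing $\nu\cdot a$ or $f_1\cdot\xi$ are $O(h^{1/3}\Lambda)=o(h)$. The stopping at $\varsigma$ can be removed by the Cauchy--Schwarz inequality. Thus
\[
-\sqrt h\,\EQ\int_0^\infty D\kappa\,\hat z(u-1)\ud t=\sqrt h\,\EQ\int_0^{L+1}D\,\xi\cdot\Theta_\tau B^K\ud t+o(h).
\]
By \eqref{hold} and \eqref{incr}, on $\{A\le K\}$,
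\[
\xi_t=\sqrt h\,\Gamma_tB_t+o_8(\sqrt h)+\sum_i(a^i_\tau-\pi^i_\tau)\hat S^i_t\bs^i_t-j_t\bs^0_t .
\]
The last term contributes $O(h^{3/2})$. By symmetry $\EQ_\tau B^K_t=0$, so
\[
\big|\EQ_\tau[D_t\hat S^i_t\bs^i_t\cdot\Theta_\tau B^K_t]\big|=\big|\EQ_\tau[(D_t\hat S^i_t\bs^i_t-D_\tau\bs^i_\tau)\cdot\Theta_\tau B^K_t]\big|\le C\sqrt h .
\]
By Step 1, the sum over $i$ contributes $o(h)$. Lemma \ref{avg}\,(ii) now gives
\begin{equation}\label{reb}
-\sqrt h\,\EQ\int_0^\infty D\kappa\,\hat z(u-1)\ud t=h\mu_K\,\EQ\int_0^LD\operatorname{tr}(\Theta^\top\Gamma)\ud t+o(h).
\end{equation}

\emph{Step 4: the information term.} Let $\iota=1$. Then $\bar u_t=c_t/c^*_\tau$ is known at time $\tau$. With $q_t=c^*_\tau/c^*_t$ we have $u-1=(q-1)+(\bar u-1)q$. On $\{A\le K\}$, the symmetry argument of Step 3 gives $|\EQ_\tau[D_t\kappa_tq_t\,\theta_\tau\cdot B^K_t]|\le C\sqrt h$, and
\[
|\bar u_t-1|=\frac{\EQ_\tau|u_t-q_t|}{\EQ_\tau q_t}\le C\,\EQ_\tau|u_t-1|+C\sqrt h .
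\]
So $(\bar u-1)q$ contributes $o(h)$, by Step 1. From \eqref{incr} and Lemma \ref{avg}\,(ii),
\begin{equation}\label{info}
-\sqrt h\,\EQ\int_0^LD\kappa\,\theta_\tau\cdot B^K(u-1)\ud t=h\mu_K\,\EQ\int_0^LD\kappa\,\frac{|\theta|^2}R\ud t+o(h).
\end{equation}

\emph{Step 5: conclusion.} By \eqref{quad}--\eqref{info}, the two integrals in \eqref{low}, with their signs, add up to
\[
h\mu_K\,\EQ\int_0^LD\Big(\operatorname{tr}(\Theta^\top\Gamma)-\frac12P^f|\Theta|^2+\iota\kappa\frac{|\theta|^2}{2R}\Big)\ud t+o(h).
\]
Choose $\Theta$ close to $r\Gamma$ in $L^2(D\ud t\ud\Q)$, then $P^f$ close to $1/r$, and then $K$ and $L$ large. The coefficient of $h$ then exceeds $\mathcal C-\delta/2$.
\end{proof}

The two propositions give our main result.

\begin{theorem}\label{main}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, and for either observation scheme $\iota\in\{0,1\}$,
\begin{align*}
v(x)-v_h(x)={}&\E\int_0^\infty e^{-\rho t}\int_0^{\bar s}G(s)\Big[\tilde U(y_t)-\tilde U\Big(y_t\Big(1+h\nu^0_t\frac{H(s)}{G(s)}\Big)\Big)\Big]\ud s\ud t\\
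&+h\,\frac{\E T^2}4\,\E\int_0^\infty Y_t\Big(X^*_tr_t|\Gamma_t|^2+\iota\,\frac{c^*_t|\theta_t|^2}{R_t}\Big)\ud t+o(h)
\end{align*}
as $h\to0$. In the models of Proposition \ref{ex}, this holds under Assumption \ref{A1} alone.
\end{theorem}

\begin{proof}
The right-hand side is $\Psi(h)+\mathcal Ch+o(h)$. By Proposition \ref{upper}, policies that are optimal up to $h^2$ have $\Lambda=O(h^{3/4})$. Proposition \ref{lower} applies to them for every $\delta>0$.
\end{proof}

The order of the first term depends on the tail of $T$. Put
\[
\Upsilon(y)=\int_0^\infty\Big(\frac{I(y(1+w))}{I(y)}-\frac1{1+w}\Big)\frac{\mathrm dw}w,\qquad \mathcal A=\E\int_0^\infty Y_tc^*_t\nu^0_t\ud t .
\]
We say that the borrowing constraint binds if $\mathcal A>0$.

\begin{corollary}\label{tails}
\begin{itemize}
\item[]
\item[(i)] The loss is $O(h)$ if and only if $T$ is bounded or $\mathcal A=0$. If $T$ is bounded, it equals $\big((\bar s-\mu)\mathcal A+\mathcal C\big)h+o(h)$.
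\item[(ii)] For Poisson dates the loss is given by \eqref{intro}, with $0\log(1/0)=0$.
\item[(iii)] If $G(s)\sim g_0s^{-\gamma}$ with $\gamma>2R_2$, then
\[
\frac{v(x)-v_h(x)}{h^{1-1/\gamma}}\longrightarrow\frac{g_0^{1/\gamma}}{\gamma-1}\,\E\int_0^\infty Y_t(\nu^0_t)^{1-1/\gamma}\int_0^\infty I(y_t(1+w))\,w^{1/\gamma-1}\ud w\ud t .
\]
\end{itemize}
\end{corollary}

\begin{proof}
(i) By concavity, $\psi(y,\eps)/\eps$ increases to $yI(y)\int_0^{\bar s}H=yI(y)(\bar s-\mu)$ as $\eps\downarrow0$. We conclude by monotone convergence.

(ii) Here $\varpi(s)=e^s-1$. The substitution $w=\eps\varpi(s)$ and an integration by parts give
\begin{equation}\label{pois}
\frac{\psi(y,\eps)}{\eps y}=\int_0^\infty\hat c(y,\eps,s)\ud s=\int_0^\infty\frac{I(y(1+w))}{w+\eps}\ud w=I(y)\Big(\log\frac1\eps+\Upsilon(y)+O\big(\eps\log\tfrac1\eps\big)\Big).
\end{equation}
The error is uniform in $y$, because the bracket in the definition of $\Upsilon$ is $O(\min(w,w^{-\vartheta}))$.

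(iii) Substitute $s=\eps^{-1/\gamma}s'$. By \eqref{Phi}, $G(s)\Phi(y,\eps\varpi(s))/\eps\le CyI(y)\min(1,s'^{-\gamma\vartheta})$. Dominated convergence gives $\eps^{1/\gamma-1}\psi(y,\eps)\to\int_0^\infty g_0s'^{-\gamma}\Phi(y,s'^\gamma/g_0)\ud s'$, and also justifies the limit inside $\Psi$. Now put $w=s'^\gamma/g_0$ and integrate by parts.
\end{proof}

\section{Consumption between two trading dates}\label{cons}

In this section the dates are Poisson. We show that, wherever the borrowing constraint binds, all nearly optimal policies have the same cash holding and the same consumption plan. By Remark \ref{same}, this covers the optimal policies of \cite{CGPT} in the Black--Scholes model, under Assumption \ref{A1}. Put
\[
\bar c_k(s)=I\big(y_{\tau_k}(1+h\nu^0_{\tau_k}(e^s-1))\big),\qquad \bar m_k=c^*_{\tau_k}\Big(\log\frac1{h\nu^0_{\tau_k}}+\Upsilon(y_{\tau_k})\Big).
\]

\begin{theorem}\label{front}
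Consider admissible policies with $J(c)\ge v_h(x)-o(h)$. For all $L,\eps_0>0$,
\[
h\sum_k\PP\Big(\tau_k\le L,\ \ \nu^0_{\tau_k}\ge\eps_0,\ \ \Big|\frac{\alpha^0_k}h-\bar m_k\Big|+\int_0^\infty|c_k(s)-\bar c_k(s)|\ud s>\eps_0\Big)\longrightarrow0 .
\]
\end{theorem}

There are about $L/h$ dates before $L$, so the exceptional ones form a vanishing fraction.

\begin{proof}
Let $\mathfrak m$ be the measure on pairs (period, outcome) given by $h$ times counting measure times $\PP$, restricted to $\{\tau_k\le L,\ \nu^0_{\tau_k}\ge\eps_0\}$. Its mass is at most $L+h$. Fix $M>1$ and put $s_h=2\log(1/h)$. Call a pair \emph{good} if, with $\tau=\tau_k$,
\[
M^{-1}\le y_\tau\le M,\qquad |Y_{\tau+hs}/Y_\tau-1|+|\nu^0_{\tau+hs}/\nu^0_\tau-1|\le h^{1/3}\quad\text{for all }s\le s_h .
\]
By Assumption \ref{A2} and Kolmogorov's criterion, the mass of the other pairs tends to zero as $h\to0$ and then $M\to\infty$.

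Let $\delta>0$. Propositions \ref{upper} and \ref{lower} give $\mathcal R_0+\mathcal R_1\le2\delta h$ for small $h$. Below, $C$ depends on $L,\eps_0,M$ but not on $\delta$. Let $\tilde c_k(s)$ be the value of $\tilde c$ at age $s$ in period $k$, and $\tilde y_k=U'(\tilde c_k)$. For a good pair, \eqref{ell} gives
\[
\tilde y_k(s)=U'(\bar c_k(s))\big(1+O(h^{1/3})\big)\quad(s\le s_h),\qquad \tilde y_k(s)\ge C^{-1}he^{s+\rho hs}\quad(s\ge s_h).
\]
Set $p_k(s)=h^{-1}e^{-s-\rho hs}\tilde y_k(s)$. Then, for all $s$,
\[
p_k(s)\ge C^{-1}(1+h^{-1}e^{-s}),\qquad \tilde c_k(s)+\bar c_k(s)\le C(1+he^s)^{-\vartheta}.
\]
Consequently
\[
\int_0^\infty|\tilde c_k-\bar c_k|\ud s\le C(h^{1/3}s_h+h^\vartheta),\qquad \int_0^\infty\frac{\tilde c_k}{p_k}\ud s\le C .
\]
Let $F_k=\int_0^\infty p_k\tilde c_k\,\omega(c_k/\tilde c_k)\ud s$. By \eqref{period} and \eqref{breg},
\[
\int_{\rm good}(F_k+\Delta_k/h)\ud\mathfrak m\le C(\mathcal R_0+\mathcal R_1)/h\le C\delta .
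\]
Separate the ages at which $|c_k/\tilde c_k-1|>1$, and use the Cauchy--Schwarz inequality on the others. This gives $\int_0^\infty|c_k-\tilde c_k|\ud s\le C(F_k+\sqrt{F_k})$. Since $\delta$ is arbitrary,
\[
\int_{\rm good}\Big(\frac{\Delta_k}h+\int_0^\infty|c_k-\bar c_k|\ud s\Big)\ud\mathfrak m\to0 .
\]
Finally $\alpha^0_k/h=\Delta_k/h+\int_0^\infty c_k$, and $\int_0^\infty\bar c_k-\bar m_k\to0$ uniformly on good pairs by \eqref{pois}.
\end{proof}

\paragraph{The case of power utility.} Take one Black--Scholes stock with $b>0$, and $U'(c)=c^{-R}$. Then
\[
\pi^1=\min\Big(1,\frac b{R\sigma^2}\Big),\qquad \nu^0=(b-R\sigma^2)^+,\qquad R\kappa=\rho-(1-R)\Big(b\pi^1-\frac R2(\sigma\pi^1)^2\Big).
\]
The function $\Upsilon$ is the constant $\digamma(1)-\digamma(1/R)$, where $\digamma$ is the digamma function. As a fraction of initial wealth, the cost of illiquidity is
\[
\frac{v(x)-v_h(x)}{xv'(x)}=o\Big(\frac1\lambda\Big)+
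\begin{cases}
\dfrac{R(\sigma\pi^1)^2}{2\lambda}\Big(\dfrac{\sigma^2(1-\pi^1)^2}\kappa+\iota\Big)&\text{if }b\le R\sigma^2,\\[3mm]
\dfrac{\nu^0}\lambda\Big(\log\dfrac\lambda{\nu^0}+\Upsilon\Big)+\iota\,\dfrac{R\sigma^2}{2\lambda}&\text{if }b>R\sigma^2 .
\end{cases}
\]
The parameters $b=0.4$, $\sigma=1$, $\rho=0.2$, $R=1/2$ used in \cite{PT08,CGPT} fall in the first case. To leading order the cost is $2/(75\lambda)$ under continuous observation and $14/(75\lambda)$ under discrete observation. Six sevenths of the latter is thus due to the lack of information.

In the second case the investor keeps in cash the fraction $\kappa\lambda^{-1}(\log(\lambda/\nu^0)+\Upsilon+o(1))$ of the frictionless wealth. At time $\lambda^{-1}(\log(\lambda/\nu^0)+s)$ after the last trade, her consumption is asymptotically the frictionless rate multiplied by $(1+e^s)^{-1/R}$, in the sense of Theorem \ref{front}.

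\appendix
\section{Appendix: Technical proofs}

\paragraph{Proof of Lemma \ref{ric}.}
For $l=\log r$, equation \eqref{riccati} reads $\mathrm dl=-F(t,l,\varphi)\ud t+\varphi\cdot\mathrm dW$, with
\[
F=\kappa(1-e^l/R)-|\Pi\varphi|^2+\tfrac12|\varphi|^2+\varphi\cdot(\sigma^\top\pi-\theta).
\]
Replace $e^l$ by its tangent lines outside $[\log R_1,\log R_2]$. Then $F$ is $C^1$ in $(l,\varphi)$, $F(t,0,0)$ is bounded, $-C\le\partial_lF\le-1/C$ and $|\nabla_\varphi F|\le C(1+|\varphi|)$. Under these conditions \cite[Theorem 3.3]{BC} gives a unique solution on $[0,\infty)$ with $l$ bounded and continuous and $\E\int_0^L|\varphi|^2\ud t<\infty$ for all $L$.

As for every bounded solution of a quadratic equation, the martingale part is BMO on $[0,L]$, under $\PP$ and hence under $\Q$. Stochastic exponentials of continuous BMO martingales are martingales \cite[Theorem 2.3]{Kaz}, so a change of measure on $[0,L]$ removes the terms in $\varphi$ from the drift. By Tanaka's formula, $e^{-t/C}(l-\log R_2)^+$ and $e^{-t/C}(\log R_1-l)^+$ are then submartingales, with $C$ independent of $L$. They are therefore at most $Ce^{-L/C}$ for every $L$, and so they vanish. \hfill$\square$

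\paragraph{Proof of Proposition \ref{ex}.}
Let $\mathsf H(m,\sigma,r)$ be the maximum of $m\cdot\pi-\frac r2|\sigma^\top\pi|^2$ over the simplex. The maximizer is unique and locally Lipschitz in $(m,\sigma,r)$. At each point it agrees with one of finitely many smooth functions, namely the maximizers over the affine hulls of the faces. A continuous function with this property is locally a difference of convex functions \cite[Lemma 4.8]{VZ}, and so maps continuous semimartingales to semimartingales. For $\mathsf z\in\R^n$ and $m^i=b^i+\sigma^i\cdot\mathsf z$, put
\begin{equation}\label{kkt}
\theta=r\sigma^\top\pi-\mathsf z,\qquad \nu^0=\sum_i\pi^i(b^i-\sigma^i\cdot\theta),\qquad \nu^i=\nu^0+\sigma^i\cdot\theta-b^i .
\end{equation}
The Kuhn--Tucker conditions say that $\nu^i\ge0$ and $\nu^i\pi^i=0$. If $b,\sigma,\mathsf z$ and $r\ge R_1$ are bounded It\^o processes with bounded coefficients, Assumption \ref{A2}\,b) follows. It remains to obtain the equation for $Y$ and Assumption \ref{A3}.

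\emph{Case (ii).} Take $r=1$, $\mathsf z=0$, $\kappa=\rho$, and apply It\^o's formula.

\emph{Case (iii).} Let $\mathcal L$ be the generator of the factor and $\Sigma$ its volatility. Take $r=R$, $\kappa=e^{-l/R}$ and $\mathsf z=\Sigma^\top\nabla l$, where $l$ is a function of the factor. The equation for $Y$ becomes
\[
\mathcal Ll+\tfrac12|\mathsf z|^2+(1-R)\,\mathsf H(m,\sigma,R)+Re^{-l/R}=\rho .
\]
For $\mathsf z=0$ we have $0\le\mathsf H\le\bar b$, so $\rho-(1-R)\mathsf H$ lies between two positive constants. There is thus an ordered pair of constant sub- and supersolutions. The nonlinearity is locally $C^{1,1}$, with quadratic growth in the gradient. Hence on each ball there is a solution between these constants \cite{AC}. The interior gradient and Schauder estimates \cite{LU} bound its derivatives up to order three, uniformly at distance one from the boundary. A limit as the radius tends to infinity is the required function $l$.

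\emph{Case (i).} Take $\mathsf z=0$, and write $\pi(r)$, $\mathsf H(r)$ and $\mathsf V(r)=|\sigma^\top\pi(r)|^2$. Then $\pi$ is piecewise affine in $1/r$, with finitely many breakpoints, $\mathsf V>0$, and $\mathsf H'=-\mathsf V/2$. The function $k_0(r)=(\rho-(1-r)\mathsf H(r))/r$ is positive on $[R_1,R_2]$. Consider the following locally Lipschitz system in the log-wealth variable $q$:
\begin{equation}\label{ode}
l'=-\mathsf r,\qquad \tfrac12\mathsf V(\mathsf r)\,\mathsf r'=\mathsf r\,(\mathsf k-k_0(\mathsf r)),\qquad\text{where }\mathsf k=e^{-q}I(e^l).
\end{equation}
Along a solution, $(\log\mathsf k)'=\mathsf r/R(I(e^l))-1$, which is bounded while $\mathsf r\in[R_1,R_2]$. Hence, from any point of this strip, $\mathsf r$ leaves through $R_2$ if $\mathsf k$ is above a fixed constant, and through $R_1$ if $\mathsf k$ is below a fixed positive constant.

The first contact with $R_2$ is transversal. Otherwise $\mathsf k-k_0(\mathsf r)$ would vanish there with positive derivative, so that $\mathsf r'<0$ and $\mathsf r>R_2$ just before. The same argument applies at $R_1$. Start now at $q=-j$ with $\mathsf r=(R_1+R_2)/2$. The initial values of $\mathsf k$ leading to the two exits form disjoint nonempty open subsets of $(0,\infty)$, so some trajectory never exits. Letting $j\to\infty$, we obtain by compactness a solution on $\R$ with $R_1\le\mathsf r\le R_2$ and with $\mathsf k$ bounded above and away from zero. The derivative $\mathsf r'$ is bounded and Lipschitz.

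Define $X^*$ by the feedbacks $\pi(\mathsf r(\log X^*))$ and $\kappa=\mathsf k(\log X^*)$. Then $y=e^{l(\log X^*)}$. It\^o's formula and \eqref{ode} give the equation for $Y$, with \eqref{kkt}. So Assumption \ref{A2} holds. The proof of Lemma \ref{loss}, applied to another initial capital, shows that $Y_0$ is a supergradient of $v$ at $x$. Hence $v'(x)=e^{l(\log x)}$ and $\mathsf r(\log x)=-xv''(x)/v'(x)$.

Let $r$ not be a breakpoint. The nonnegative functions $\pi^i$ and $\nu^i$ of $r$ have derivative zero wherever they vanish. So $\sigma^\top\pi'$ lies in the range of $\Pi$, and by \eqref{kkt} the vector $(r\sigma^\top\pi)'$ is orthogonal to every $\bs^i$ with $\nu^i=0$. It follows that
\begin{equation}\label{proj}
(r\sigma^\top\pi)'=(\mathrm{Id}-\Pi)\sigma^\top\pi,\qquad \mathsf V'=-2|\Pi\sigma^\top\pi|^2/r .
\end{equation}
On the set where $\mathsf r$ is a breakpoint, $\mathsf r'=0$ almost everywhere. Differentiating \eqref{ode}, we therefore get, for almost every $q$,
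\[
\tfrac12\mathsf V\mathsf r''+\big(b\cdot\pi-\mathsf k+\tfrac12\mathsf V-\mathsf r\mathsf V\big)\mathsf r'=\mathsf r\mathsf k\,(\mathsf r/R-1)+|\Pi\sigma^\top\pi|^2\,\mathsf r'^2/\mathsf r .
\]
The left-hand side is the $\Q$-generator of the nondegenerate diffusion $\log X^*$, applied to $\mathsf r$. So $r=\mathsf r(\log X^*)$ and $\varphi=(\mathsf r'/\mathsf r)\sigma^\top\pi$ solve \eqref{riccati}. Assumption \ref{A3} follows from \eqref{proj}. \hfill$\square$

\paragraph{Proof of Lemma \ref{avg}.}
(i) By Wald's identity, $\E\int_0^LA^4\ud t\le h\,\E N_L\,\E T^5/5\le C(1+L)$. Given the dates, $B_t$ is centred Gaussian with covariance $A_t\mathrm{Id}$.

(ii) For $F=1$ this is the renewal--reward theorem after Brownian scaling. By symmetry the first limit is zero, and
\[
\mu_K=\int_0^KG(s)\,\E\big[(W^1_s)^2;|W_s|\le K\big]\ud s\ \uparrow\ \int_0^\infty sG(s)\ud s=\mu .
\]
The statement extends to step processes by linearity, and to general $F$ by (i) and the Cauchy--Schwarz inequality. With high probability, a tight family is uniformly close to step processes on a fixed grid with bounded values. This gives the last claim.

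(iii) The moment bounds follow from Assumption \ref{A2} and (i), by conditioning on the dates. For the expansions, it suffices to prove the following. If $F$ is a continuous $\mathbb F$-semimartingale with martingale part $\int\phi\cdot\mathrm d\WQ$, where $\phi$ is bounded, then $(F_t-F_\tau)/\sqrt h-\phi_t\cdot B_t\to0$ in measure. One then applies this to $\pi^i$, $\log(S^i/X^*)$ and $\log y$, and uses that $\log c^*$ is a $C^1$ function of $\log y$.

By (i) we may work on $\{A\le K\}$. The increment of the finite variation part is at most its variation on $[t-Kh,t]$, whose integral over $t\le L$ is $O(h)$ pathwise. For the martingale part, the claim follows from the It\^o isometry if $\phi$ is continuous. In general, approximate $\phi$ in $L^2$ by a bounded continuous adapted $\phi'$. The error is controlled by (i) and by
\[
\EQ\int_0^L\one_{\{A\le K\}}\Big|\int_\tau^t(\phi-\phi')\cdot\mathrm d\WQ\Big|^2\ud t\le Kh\,\EQ\int_0^L|\phi-\phi'|^2\ud t .
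\]
\hfill$\square$

\paragraph{Proof of Lemma \ref{lin}.}
By the growth bound, it is enough to compute the limit over each $[0,L]$. By Gronwall's lemma we may assume there that the linear equation holds exactly. Then
\[
\hat z=w\Big(M-\int w^{-1}f_1\cdot\Theta B^K\ud s\Big),\qquad M=\int w^{-1}\Theta B^K\cdot\mathrm d\WQ .
\]
All moments of $\sup w^{\pm1}$ are finite. By Lemma \ref{avg}, the Lebesgue integral tends to zero in $L^4$, $\sup|M|$ is bounded in $L^6$, and $M$ is tight by Kolmogorov's criterion. The same lemma shows that the cross term in $(wM+\chi\cdot B^K)^2$ vanishes in the limit, and that $(\chi\cdot B^K)^2$ may be replaced by $\mu_K|\chi|^2$.

Let $F$ be bounded and $\F_t$-measurable, and write $F_s=\EQ_sF=F_0+\int_0^s\phi\cdot\mathrm d\WQ$. By It\^o's formula,
\[
\EQ[FM_t^2]=\EQ\int_0^tF_sw^{-2}|\Theta B^K|^2\ud s+2\,\EQ\int_0^tMw^{-1}\phi\cdot\Theta B^K\ud s .
\]
Both integrals are uniformly integrable, by H\"older's inequality. By Lemma \ref{avg}\,(ii), the right-hand side tends to $\mu_K\EQ[F\int_0^tw^{-2}|\Theta|^2\ud s]$. By truncation this extends to $F=(D\kappa f_3w^2)_t$. We integrate in $t$ and conclude by Fubini's theorem and \eqref{Pf}. \hfill$\square$

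\paragraph{Proof of Lemma \ref{approx}.}
We treat both parts together. Set
\begin{align*}
P&=r,& f^*&=(-\Pi\varphi,\ \kappa(1-r/R),\ r^2/R)&&\text{in case (i)},\\
P&=1/r,& f^*&=(\varphi-\Pi\varphi,\ 0,\ 1/R)&&\text{in case (ii)},
\end{align*}
and define $w$ from $f^*$ as in \eqref{Pf}. In both cases, \eqref{riccati} shows that $F=DPw^2$ satisfies
\[
\mathrm dF=-D\kappa f^*_3w^2\ud t+F(\varphi-2\Pi\varphi)\cdot\mathrm d\WQ,\qquad\text{that is,}\qquad F=P_0\,\mathcal E\,e^{-\int\kappa r/R}.
\]
Here $\mathcal E$ is the stochastic exponential of $\int(\varphi-2\Pi\varphi)\cdot\mathrm d\WQ$. It is a martingale by the BMO property.

Let $t_j=j\wedge\inf\{t:\int_0^t|\varphi|^2\ge j\}$. Let $f^j$ equal $f^*$ before $t_j$. Afterwards let it equal $(0,0,R)$ in case (i) and $(0,0,1/R)$ in case (ii). Formula \eqref{Pf} still defines $P^{f^j}$, which is bounded on $\{s\ge t_j\}$ uniformly in $j$. On $\{s<t_j\}$ we have, for any $L>s$,
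\[
|P^{f^j}_s-P_s|\le C\,\frac{\EQ_sF_{t_j}}{F_s}\le Ce^{-(L-s)/C}+C\,\EQ_s\Big[\frac{\mathcal E_L}{\mathcal E_s};\,t_j<L\Big].
\]
Since $t_j\to\infty$, it follows that $\EQ\int_0^\infty D|P^{f^j}-P|\ud t\to0$.

Now fix $j$. It suffices to find triples $f^{j,l}$ of the required form that agree with $f^j$ after time $j+1$ and converge to it in $L^2(\mathrm dt)$ almost surely, with $\int|f_1^{j,l}|^2\ud t$, $f_2^{j,l}$ and $f_3^{j,l}$ bounded by a constant independent of $l$. Indeed, the corresponding processes $w^{\pm1}$ then converge in probability with all moments bounded, so $P^{f^{j,l}}\to P^{f^j}$ in $L^1(D\ud t\ud\Q)$.

In case (ii), multiply $f^j_1$ by the indicator of the set where $|\varphi|\le l$ and every positive $\nu^i$ is at least $1/l$. Assumption \ref{A3} gives $|f_1^{j,l}\cdot\bs^i|\le Cl^2\nu^i$.

In case (i), $f^j=(\sigma^\top\beta,\kappa(1-g),Rg^2)$, where $g=r/R$ before $t_j$ and $g=1$ afterwards. By the definition of $\Pi$ and ellipticity, $\beta$ can be chosen with $\sum_i\beta^i=0$, $\beta^i=0$ on $\{\pi^i=0\}$, and $|\beta|\le C|\varphi|\one_{\{t<t_j\}}$. Extend $(\beta,g)$ by $(0,1)$ to negative times, and let $\bar\beta_l$ and $g_l$ be the averages over $[t-1/l,t]$. They are bounded, continuous and adapted. Put
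\[
\tilde\beta_l^i=\min(1,l\pi^i)\,\bar\beta_l^i,\qquad \beta_l^i=\tilde\beta_l^i-\pi^i\sum_{i'}\tilde\beta_l^{i'} .
\]
Then $\sum_i\beta^i_l=0$, $|\beta^i_l|\le C_l\pi^i$, $\int|\beta_l|^2\ud t\le Cj$, and $(\beta_l-\beta,\,g_l-g)\to0$ in $L^2(\mathrm dt)$, as required. \hfill$\square$

\end{document}
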